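\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Nikishin systems and sum rules for multiple orthogonal polynomials on a star}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the multiple orthogonal polynomials on a star with $r+1$ rays which satisfy $zP_n=P_{n+1}+a_{n-r}P_{n-r}$ with $a_n>0$. We show that every positive sequence $(a_n)$ comes from a Nikishin system, provided that terms at $0$ and $\infty$ are allowed. This gives a bijection between bounded positive sequences and normalized Nikishin systems with compact support. We then extend the theorems of Killip--Simon and Szeg\H{o} to every $r$: we give necessary and sufficient conditions on the measures for $\sum(a_n-1)^2<\infty$, and a formula for $\prod a_n$.
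\end{abstract}

\noindent\textbf{AMS classification:} 42C05; 47B36; 41A21; 30B70.

\section{Introduction}

Multiple orthogonal polynomials are the common denominators in Hermite--Pad\'e approximation. Given $r$ measures $s_1,\ldots,s_r$ and a multi-index $(n_1,\ldots,n_r)$, the type II polynomial $P$ is monic of degree $n_1+\cdots+n_r$ and satisfies
\[ \int z^kP(z)\,ds_j(z)=0,\qquad 0\le k<n_j,\quad 1\le j\le r. \]
The multi-indices with $n_1\ge\cdots\ge n_r\ge n_1-1$ form the step-line, which carries one polynomial $P_n$ of each degree; see \cite[Ch.~23]{Ismail}. For $r=1$ the theorems of Stieltjes and Favard say which measures correspond to positive recurrence coefficients, and the theorems of Szeg\H{o} and of Killip and Simon \cite{KS,Simon} say when these coefficients are close to a constant. For $r\ge2$ much of the theory relies on two special constructions. In an Angelesco system the measures live on separate intervals. In a Nikishin system \cite{Nikishin} they have a common support and their densities are iterated Cauchy transforms.

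Leurs and Van Assche \cite{LVA} worked out an Angelesco system with Jacobi weights on a star, and found explicit recurrence coefficients, their limits, and the distribution of the zeros. After a change of variable, the diagonal type II polynomials of this system, and of any rotation invariant Angelesco system on a star, are a subsequence of a solution of
\begin{equation}\label{rec}
 zP_n(z)=P_{n+1}(z)+a_{n-r}P_{n-r}(z),\quad n\ge r,\qquad P_n(z)=z^n,\quad 0\le n\le r,
\end{equation}
with all $a_n>0$ (see the end of Section \ref{sec3}). The solutions of \eqref{rec} are multiple orthogonal on the star $\{z:z^{r+1}\ge0\}$. We ask which systems of measures arise in this way, and how the behavior of $a_n$ can be read from the measures. The matrix of \eqref{rec} cannot be symmetrized when $r\ge2$, so the spectral theorem is not available.

Aptekarev, Kalyagin and Van Iseghem \cite{AKV} proved that positive coefficients give positive orthogonality measures. Related existence results for branched continued fractions and for banded matrices are in \cite{PSZ,BFM}. Aptekarev, Kalyagin and Saff \cite{AKS} analyzed the case $\sum|a_n-a|<\infty$ and found a formal connection with Nikishin systems. Delvaux and L\'opez \cite{DL} obtained a true Nikishin system for periodic coefficients under additional conditions. In the other direction, L\'opez Garc\'ia and Mi\~na-D\'iaz \cite{LM} showed that Nikishin systems on bounded star-like sets have positive coefficients. The recent papers \cite{LoVA,CY} derive ratio asymptotics and zero distributions from the coefficients.

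In Section \ref{sec2} we show that the Nikishin structure is a consequence of positivity alone, and that it characterizes positivity (Theorem \ref{thm:favard}). Every positive sequence thus has $r$ generating measures $\sigma_1,\ldots,\sigma_r$, which live alternately on two stars meeting at $0$ and $\infty$. Finitely many constants at these two points have to be allowed; we describe the admissible constants only implicitly. In Section \ref{sec3} we prove, for every bounded positive sequence, the sum rule
\[ \sum_{n=0}^\infty(a_n-1-\log a_n)=\sum_{i=1}^r\int\log\frac{(\sigma_i^0)'}{\sigma_i'}\,d\nu_i+\sum_{E\in\supp\sigma_1,\ E>b}F(E), \]
where $b=(r+1)^{r+1}/r^r$, the $\sigma_i^0$ belong to $a_n\equiv1$, and $\nu_i$ and $F$ are explicit. This characterizes the square summable perturbations of constant coefficients (Theorem \ref{thm:KS}). We also prove a Szeg\H{o} theorem (Theorem \ref{thm:szego}), in which the zero distribution of \cite{LVA} takes the place of the arcsine measure.

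\section{Positive recurrence coefficients and Nikishin systems}\label{sec2}

For $r=1$, Stieltjes \cite{Stieltjes} showed that positive sequences correspond to probability measures on $[0,\infty)$ with finite moments and infinite support. This section extends his result to all $r$.

\subsection{Recurrence relation}

Let $\mu_1,\ldots,\mu_r$ be probability measures on $[0,\infty)$ with finite moments, and continue the list by $d\mu_{j+r}(t)=t\,d\mu_j(t)$. For $p=(r+1)k+s$ with $0\le s\le r$, define a linear functional on polynomials by
\[ \cL_p\bigl(z^sQ(z^{r+1})\bigr)=\int Q\,d\mu_{s+k+1},\qquad \cL_p(z^n)=0\quad\text{if } n\not\equiv p \bmod (r+1). \]
Then $\cL_{p+r}(P)=\cL_p(zP)$. For $j\le r$ and $0\notin\supp\mu_j$, the functional $\cL_{j-1}$ is integration over the star against $z^{1-j}$ times the rotation invariant lift of $\mu_j$.

We call $\mu_1,\ldots,\mu_r$ \emph{spectral measures} of the positive sequence $a=(a_n)_{n\ge0}$ if the polynomials \eqref{rec} satisfy $\cL_p(P_n)=\delta_{p,n}$ for $p<r$ and all $n$. The recurrence relation then gives
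\begin{equation}\label{orth}
 \cL_p(P_n)=0\quad(p<n),\qquad \cL_{n+r}(P_{n+r})=a_n\cL_n(P_n)>0.
\end{equation}
This is multiple orthogonality on the step-line. Taking $p$ and $n$ divisible by $r+1$, we see that $\mu_1,\mu_2,\ldots$ are linearly independent.

Conversely, suppose that
\begin{equation}\label{D}
 D_{s,k}=\det\Bigl(\int t^{l-1}\,d\mu_{s+j}(t)\Bigr)_{j,l=1}^k>0,\qquad 0\le s\le r,\quad k\ge1,
\end{equation}
and put $D_{s,0}=1$. For $n=(r+1)k+s$ there is a unique monic $P_n=z^sQ(z^{r+1})$ of degree $n$ with $\cL_p(P_n)=0$ for $p<n$, and $\cL_n(P_n)=D_{s,k+1}/D_{s,k}$. By symmetry, $zP_n-P_{n+1}$ is a combination of $P_{n-r},P_{n-2r-1},\ldots$, and it is annihilated by $\cL_p$ for $p<n-r$. Hence \eqref{rec} and \eqref{orth} hold, and the $\mu_j$ are spectral measures of a positive sequence.

We use the description of the moments by lattice paths from \cite{AKV,PSZ}. Consider paths on $\{0,1,2,\ldots\}$ with steps $n\to n+1$ of weight $1$ and steps $n+r\to n$ of weight $a_nu$. Let $f_j(u)$ be the formal sum of the weights of the paths from $0$ to $j-1$. By \eqref{rec}, the $\mu_j$ are spectral measures of $a$ exactly when $f_j(u)=\sum_k u^k\int t^k\,d\mu_j$ for $j\le r$.

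If $a$ is bounded, these moments grow at most geometrically, so spectral measures are unique and compactly supported. Conversely $a_n\le\sup\supp\mu_1$, because a path can repeat the loop from $n$ to $n+r$ and back.

Write $a^{(n)}=(a_n,a_{n+1},\ldots)$, and use the same superscript for objects belonging to this sequence. Cutting a path at its last visit to $0$ gives $f_{j+1}=f_1f_j^{(1)}$, and removing its last step gives $f_1=1+a_0uf_{r+1}$. Put
\[ K(x,t)=\frac{x}{x+t},\qquad w_j(x)=\int K(x,t)\,d\mu_j(t),\qquad w=(1,w_1,\ldots,w_r). \]
For bounded $a$ we have $w_j(x)=f_j(-1/x)$ near infinity, and the two identities become
\begin{equation}\label{strip}
 Sw:=\Bigl(1,\frac{w_2}{w_1},\ldots,\frac{w_r}{w_1},\frac{x}{w_1}\Bigr)
 =\bigl(1,w_1^{(1)},\ldots,w_{r-1}^{(1)},\,a_0w_r^{(1)}+x\bigr).
\end{equation}
The map $S$ shifts the sequence $1,w_1,\ldots,w_r,x,xw_1,\ldots$ and divides by the new first term. Hence $S^{r+1}$ is the identity.

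\subsection{Nikishin arrays}

Let $\cB$ be the class of complete Bernstein functions
\[ f(x)=c+dx+\int_{(0,\infty)}K(x,t)\,d\rho_f(t),\qquad c,d\ge0,\quad\rho_f\ge0,\quad \int\frac{d\rho_f(t)}{1+t}<\infty. \]
A prime on a measure denotes the density of its absolutely continuous part. We need the following standard facts; see \cite[Chs.~6--7]{SSV}.
\begin{enumerate}
\item[(B1)] The class $\cB$ is closed under pointwise limits. For sequences in $\cB$, pointwise convergence on $(0,\infty)$, pointwise convergence off the real line, and locally uniform convergence off $(-\infty,0]$ are equivalent. They amount to weak convergence on $[0,\infty]$ of the measures $c\delta_0+\rho_f/(1+t)+d\delta_\infty$, whose mass is $f(1)$. In particular, a sequence that is bounded at $1$ has a convergent subsequence.
\item[(B2)] One has $f(x)\ge\min(1,x)f(1)$ for $x>0$, and $\Im f(-t+i0)=\pi t\rho_f'(t)$ for almost every $t>0$.
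\item[(B3)] If $f\neq0$, then $x/f\in\cB$ and
\[ \log f(x)=\log f(1)+\int_0^\infty\Bigl(\frac1{1+s}-\frac1{x+s}\Bigr)\xi_f(s)\,ds,\qquad \xi_f(s)=\frac1\pi\arg f(-s+i0)\in[0,1]. \]
\end{enumerate}

Positive measures $\sigma_1,\ldots,\sigma_r$ on $(0,\infty)$ generate an array $W=(w_{i,j})_{0\le i\le j\le r}$ by
\begin{equation}\label{pure}
 w_{i,i}=1,\qquad w_{i-1,j}(x)=\int K(x,t)\,w_{i,j}(t)\,d\sigma_i(t),
\end{equation}
whenever the integrals converge. This is Nikishin's construction, carried out alternately on the stars $z^{r+1}>0$ and $z^{r+1}<0$. Indeed, if $z^{r+1}=\pm x$ and $0\le k\le r$, then the mean of $\zeta^{-k}/(z-\zeta)$ over the points with $\zeta^{r+1}=\mp t$ is $z^{-k-1}K(x,t)$. Mass can escape to the common points $0$ and $\infty$ of the two stars, so we take the closure of this class.

\begin{definition}
An array \eqref{pure} is \emph{elementary} if all $\sigma_i$ are nonzero and finitely supported. A \emph{Nikishin array} of order $r$ is a pointwise limit of elementary arrays. Its \emph{generators} are the measures $\sigma_i=\rho_{w_{i-1,i}}$, and its \emph{top row} consists of the functions $w_j=w_{0,j}$. The measures $\mu_1,\ldots,\mu_r$ form a \emph{Nikishin system} if their row $w$ is the top row of a Nikishin array whose generators all have infinite support.
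\end{definition}

By (B1), every Nikishin array has the explicit form
\begin{equation}\label{array}
 w_{i-1,j}(x)=c_{i,j}+d_{i,j}x+\int K(x,t)\,w_{i,j}(t)\,d\sigma_i(t),\qquad c_{i,j},d_{i,j}\ge0.
\end{equation}
In particular, a Nikishin system satisfies $d\mu_j=w_{1,j}\,d\sigma_1$ on $(0,\infty)$. We will use two simple properties.
\begin{enumerate}
\item[(N1)] If rows $1,\ldots,r$ form a Nikishin array of order $r-1$, and row $0$ is defined by \eqref{pure} with any $\sigma_1$ for which the integrals converge, then $W$ is a Nikishin array. To see this, first approximate $\sigma_1$ by finitely supported measures and then approximate the other rows. Thus every array \eqref{pure} is a Nikishin array.
\item[(N2)] If no generator of $W$ is singular, then every Nikishin array with the same measures $\rho_{w_1},\ldots,\rho_{w_r}$ has the same generators. Indeed, \eqref{array} determines $\sigma_1$, then the analytic functions $w_{1,j}$, then $\sigma_2$, and so on.
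\end{enumerate}

The first lemma is a signed form of the classical Chebyshev property of Nikishin systems.

\begin{lemma}\label{lem:cheb}
Let $v_1,\ldots,v_k$ be consecutive terms of the sequence $1,w_1,\ldots,w_r,x,xw_1,\ldots$ formed from the top row of a Nikishin array. Then $\det(v_j(x_l))\ge0$ for $0<x_1<\cdots<x_k$.
\end{lemma}

\begin{proof}
We may assume that the array is elementary, and we use induction on $r$. For $r=0$ this is a Vandermonde determinant. Let $r\ge1$. Multiply by a power of $x$ so that the terms of the form $x^lw_0$ among the $v_j$ are $x,\ldots,x^p$, with $p\ge0$. Each of the other $q=k-p$ terms is of the form $x^lw_j$ with $0\le l\le p$, and it is preceded by exactly $l$ of these powers. Modulo $x,\ldots,x^l$ we have
\[ x^lw_j(x)\equiv(-1)^l\int K(x,t)\,t^lw_{1,j}(t)\,d\sigma_1(t). \]
Moving this term in front of the powers cancels the sign $(-1)^l$. The functions $t^lw_{1,j}$ that occur are consecutive terms $u_1,\ldots,u_q$ of the sequence formed from row $1$. The Cauchy--Binet formula and the Cauchy--Vandermonde determinant now give
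\[ \det(v_j(x_l))=\int_{t_1<\cdots<t_q}\det(u_j(t_l))\,
 \frac{\prod_lx_l\,\prod_{j<l}(x_l-x_j)\prod_{j<l}(t_l-t_j)}{\prod_{j,l}(x_j+t_l)}\prod_{l=1}^q d\sigma_1(t_l), \]
which is nonnegative by the induction hypothesis.
\end{proof}

We call a finite set of functions or measures \emph{independent} if it satisfies no nontrivial linear relation with polynomial coefficients.

\begin{lemma}\label{lem:ind}
\textup{(a)} For $f_j\in\cB$, the functions $1,f_1,\ldots,f_k$ are independent if and only if $\rho_{f_1},\ldots,\rho_{f_k}$ are independent.

\textup{(b)} The top row of a Nikishin array is independent if and only if all the generators have infinite support.

\textup{(c)} If the top rows of a sequence of Nikishin arrays converge to an independent row, then a subsequence of the arrays converges.
\end{lemma}

\begin{proof}
(a) Let $p$ be a polynomial and let $q(x)=(1+x^2)^m$ have larger degree. Dividing $p(x)q(t)-p(-t)q(x)$ by $x+t$ shows that
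\[ p(x)f(x)-q(x)\int K(x,t)\frac{p(-t)}{q(t)}\,d\rho_f(t) \]
is a polynomial. By Stieltjes inversion, $\sum p_jf_j$ is therefore a polynomial exactly when $\sum p_j(-t)\rho_{f_j}=0$.

(b) By (a), row $0$ is independent if and only if the measures $w_{1,j}\sigma_1$ are. This requires that $\sigma_1$ has infinite support and that row $1$ is independent. These two conditions also suffice, because a nonzero real combination $f=\sum p_jw_{1,j}$ has finitely many zeros on $(0,\infty)$.

To see the last claim, note that all the functions $f+\varepsilon$ lie in the span of the first $k$ terms of the sequence formed from row $1$, for some $k$. These terms are linearly independent and have a nonnegative determinant by Lemma \ref{lem:cheb}. A function in the span of such a weak Chebyshev system has at most $k-1$ sign changes \cite{JK}. If the analytic function $f$ had infinitely many zeros, then $f+\varepsilon$ would have more sign changes than this for a small $\varepsilon$ of suitable sign. Now (b) follows by induction on $r$.

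(c) The first generators converge vaguely on $(0,\infty)$ to a measure that is nonzero by (a). The measures $w_{1,j}\sigma_1$ also converge vaguely, so the numbers $w_{1,j}(1)$ are bounded by (B2). Hence row $1$ converges along a subsequence. Its limit is independent by (a), and we repeat the argument.
\end{proof}

\subsection{The cyclic shift}

Formulas for quotients of the functions in a Nikishin system are the main tool in the proof by Fidalgo Prieto and L\'opez Lagomasino that these systems are perfect \cite{FL}. We need the following version.

\begin{proposition}\label{prop:shift}
Let $W$ be a Nikishin array with top row $w$ and nonzero generators $\sigma_i$. Then $Sw$ is the top row of a Nikishin array $SW$ whose generators $\tilde\sigma_i$ satisfy
\begin{equation}\label{dens}
 \tilde\sigma_i'(t)=\frac{m_{i-1}(t)\,m_{i+1}(t)}{|m_i(-t+i0)|^2}\,\sigma_i'(t)\quad\text{a.e.},\qquad 1\le i\le r.
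\end{equation}
Here the $m_i$ are nonzero functions in $\cB$, with $m_0=1$, $m_1=w_1$ and $m_{r+1}(x)=x$.
\end{proposition}

\begin{proof}
We use induction on $r$, where $S$ is the identity in order $0$. Put $w_{r+1}(x)=x$ and $w_{1,r+1}=0$, and define for nonreal $t$
\begin{equation}\label{star}
 w_j^*(t)=w_{1,j}(t)\,w_1(-t)-w_j(-t),\qquad 2\le j\le r+1,
\end{equation}
so that $w_{r+1}^*(t)=t$. Let $W^*$ consist of the row $(1,w_2^*,\ldots,w_r^*)$ followed by rows $2,\ldots,r$ of $W$. If $W$ is elementary and $j\le r$, then
\[ w_j^*(t)=\int t\,\frac{w_{1,j}(t)-w_{1,j}(s)}{t-s}\,d\sigma_1(s)=\int K(t,y)\,w_{2,j}(y)\,w_1(y)\,d\sigma_2(y), \]
because $t\,(K(t,y)-K(s,y))/(t-s)=K(t,y)K(y,s)$. By (B1) it follows for general $W$ that $W^*$ is a Nikishin array of order $r-1$, with generators $w_1\sigma_2,\sigma_3,\ldots,\sigma_r$, which depends continuously on $W$.

Define $SW$ by placing the row $Sw$ on top of $SW^*$. This depends continuously on $W$, so we only have to show that it is a Nikishin array when $W$ is elementary. In that case
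\[ \frac{x}{w_1(x)}=c+dx+\sum_k\gamma_kK(x,\tau_k) \]
is a finite sum with $\gamma_k,\tau_k>0$. With $u_j(t)=w_j^*(t)/t$ we claim that
\begin{equation}\label{pf}
 \frac{w_j(x)}{w_1(x)}=c\,u_j(0)+d\,u_j(\infty)\,x+\sum_k\gamma_ku_j(\tau_k)K(x,\tau_k),\qquad 2\le j\le r+1.
\end{equation}
The left side is the product of $x/w_1$ and $w_j/x$, and its only finite poles are the points $-\tau_k$. By \eqref{star}, the function $w_j/x$ takes the values $u_j(\tau_k)$, $u_j(0)$, $u_j(\infty)$ at $-\tau_k$, $0$, $\infty$. So the difference of the two sides has no poles, vanishes at $0$ and is $o(x)$ at infinity. This proves \eqref{pf}.

The right side of \eqref{pf} is the limit as $\varepsilon\to0$ of $\int K(x,t)\,(u_j/u_2)\,d\sigma_\varepsilon$, where
\[ \sigma_\varepsilon=u_2\cdot\Bigl(c\,\delta_\varepsilon+\frac d\varepsilon\,\delta_{1/\varepsilon}+\sum_k\gamma_k\delta_{\tau_k}\Bigr). \]
The functions $u_j/u_2$ form the top row of $SW^*$. Hence $SW$ is a Nikishin array by (N1).

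For general $W$, \eqref{star} gives $(w_2/w_1)(-t)=w_{1,2}(t)-w_2^*(t)/w_1(-t)$. Taking imaginary parts of boundary values gives \eqref{dens} for $i=1$, with $m_2=w_2^*$. The cases $i\ge2$ are the induction hypothesis for $W^*$, whose first generator is $m_1\sigma_2$.
\end{proof}

\subsection{Characterization of the spectral measures}

\begin{theorem}\label{thm:favard}
Every positive sequence has spectral measures which form a Nikishin system. For compactly supported probability measures $\mu_1,\ldots,\mu_r$ on $[0,\infty)$, the following are equivalent.
\begin{enumerate}
\item[\textup{(i)}] They are the spectral measures of a positive sequence.
\item[\textup{(ii)}] The measures $\mu_1,\mu_2,\ldots$ are linearly independent, and for all $s\ge0$ and $k\ge1$ the measure $\det(d\mu_{s+j}(t_l))_{j,l=1}^k$ is nonnegative on $\{0\le t_1<\cdots<t_k\}$.
\item[\textup{(iii)}] They form a Nikishin system.
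\end{enumerate}
Thus bounded positive sequences are in bijection with Nikishin systems of compactly supported probability measures.
\end{theorem}

\begin{proof}
Let $\cC_r$ be the set of pointwise limits of top rows of elementary arrays, restricted to the limits with no zero entry. It contains $(1,\ldots,1)$, as we see by taking $\sigma_i=\delta_{\varepsilon^i}$ and $\varepsilon\to0$. By Proposition \ref{prop:shift} and continuity it is invariant under $S$, hence also under $S^{-1}=S^r$. Rescaling $\sigma_r$ shows that it is invariant under multiplication of the last entry by a positive number.

We claim that $\cC_r$ is also invariant under adding $x$ to the last entry. It suffices to start from an elementary array. For $r=1$, add $T\delta_T$ to $\sigma_1$ and let $T\to\infty$. For $r\ge2$, the row $(w_{1,1},\ldots,w_{1,r-1},w_{1,r}+\varepsilon t)$ is in $\cC_{r-1}$ by induction. Integrating it against $K(x,t)\,d(\sigma_1+\varepsilon^{-1}\delta_T)(t)$ gives entries $1,\ldots,r$ of a row in $\cC_r$. The $w_{1,j}$ are bounded, so letting $T\to\infty$ and then $\varepsilon\to0$ gives $(1,w_1,\ldots,w_{r-1},w_r+x)$.

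Now let $a$ be any positive sequence. For the truncated sequence $(a_0,\ldots,a_{n-1},0,0,\ldots)$, the row of path sums $f_j(-1/x)$ is obtained from $(1,\ldots,1)$ by solving \eqref{strip} for $w$, $n$ times in succession. It is therefore a rational row in $\cC_r$, with value $(1,\ldots,1)$ at infinity. So its entries are the transforms of probability measures on $[0,\infty)$.

Each moment of these measures equals the corresponding path sum for $a$ once $n$ is large. Along a subsequence the measures therefore converge, weakly and with all their moments, to spectral measures of $a$. The limiting row is independent by \eqref{orth} and Lemma \ref{lem:ind}(a); note that a relation on $(0,\infty)$ becomes a relation on $[0,\infty)$ after multiplication by $t$. By parts (c) and (b) of that lemma, the spectral measures form a Nikishin system. This proves the first statement. It also proves that (i) implies (iii), since in (i) the sequence is bounded and its spectral measures are unique.

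Assume (iii).  Linear independence follows from Lemma \ref{lem:ind}. The $\mu_j$ are vague limits on $[0,\infty)$ of the measures $w_{1,j}\sigma_1$ of elementary arrays. These satisfy the determinant condition by Lemma \ref{lem:cheb}, applied to row $1$, and the condition survives vague limits. This gives (ii).

Assume (ii). Then
\[ D_{s,k}=\int_{t_1<\cdots<t_k}\prod_{j<l}(t_l-t_j)\,\det\bigl(d\mu_{s+j}(t_l)\bigr). \]
The measure in this integral is nonnegative, and it is nonzero by linear independence. So \eqref{D} holds, which gives (i).
\end{proof}

Condition (ii) assumes no smoothness, but it forces the quotients $d\mu_j/d\mu_1$ to extend analytically to the cut plane, with all the structure \eqref{array}. For $r=2$ this is a form of Loewner's theorem on matrix monotone functions \cite{Loewner}.

\section{Perturbations of constant recurrence coefficients}\label{sec3}

From now on all sequences are positive and bounded. We compare them with the sequence $a_n\equiv1$, whose data carry a superscript $0$. Other constant sequences reduce to this one by scaling $z$.

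\subsection{Explicit expression for constant coefficients}

For $a_n\equiv1$, \eqref{strip} gives $w_j=g^j$, where
\begin{equation}\label{curve}
 g^{r+1}=x(1-g)
\end{equation}
and $g\to1$ as $x\to\infty$. We first describe all the roots of this equation.

The map $x=g^{r+1}/(1-g)$ has degree $r+1$. Its only finite critical points are $0$ and $\kappa=(r+1)/r$, and it sends $\kappa$ to $-b$, where $b=(r+1)^{r+1}/r^r$. Taking imaginary parts shows that, in the upper half-plane, $x$ is real exactly on the $r$ arcs
\[ \gamma_i:\quad g=\frac{\sin(r+1)\theta}{\sin r\theta}\,e^{\sqrt{-1}\,\theta},\qquad \frac{(i-1)\pi}{r}<\theta<\frac{i\pi}{r+1},\qquad 1\le i\le r. \]
On $\gamma_i$ we have $x=(-1)^it$, where
\begin{equation}\label{theta}
 t=\frac{|\sin(r+1)\theta|^{r+1}}{\sin\theta\,|\sin r\theta|^r}
\end{equation}
runs monotonically through $\Delta_i$. Here $\Delta_1=(0,b)$ and $\Delta_i=(0,\infty)$ for $i\ge2$. The arc $\gamma_1$ joins $\kappa$ to $0$, and the other arcs join $\infty$ to $0$.

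The arcs cut the upper half-plane into regions $\Omega_0,\ldots,\Omega_r$, numbered counterclockwise at $0$. Counting degrees shows that $\Omega_l$ is mapped bijectively onto the half-plane $(-1)^l\Im x>0$. For nonreal $x$, let $g_l(x)$ be the root of \eqref{curve} in $\Omega_l$ or in its mirror image.

On $(-1)^i\Delta_i$ the boundary values of $g_{i-1}$ and $g_i$ are complex conjugates, and the two roots are interchanged when $x$ crosses this set. Hence a real symmetric polynomial in $g_0,\ldots,g_{i-1}$ is analytic off $(-1)^i\overline{\Delta_i}$, and real on the rest of the real line. All roots are $O(|x|^{1/(r+1)})$ at $0$. At infinity $g_0=1-1/x+O(x^{-2})$, while $|g_l|\sim|x|^{1/r}$ for $l\ge1$. For $x<-b$ we have $1<g_0<\kappa<g_1$.

Let $g=g(t)$ be the point of $\gamma_i$ given by \eqref{theta}, and define three measures on $\Delta_i$ by
\begin{equation}\label{meas}
 d\sigma_i^0=\frac{\Im g}{\pi t}\,dt,\qquad d\nu_i=\frac{d\sigma_i^0}{|1-g|^2},\qquad d\omega_i=\frac{\kappa\,d\sigma_i^0}{|\kappa-g|^2}.
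\end{equation}
Differentiating \eqref{curve} gives
\begin{equation}\label{logder}
 \frac{g}{\kappa-g}=r-r(r+1)\,x\,\frac{d\log g}{dx}.
\end{equation}
In terms of $\theta$ the last two measures are therefore
\[ d\nu_i=\frac{\sin r\theta\,\sin(r+1)\theta}{\pi t\sin\theta}\,dt,\qquad d\omega_i=\frac{r(r+1)}{\pi}\,|d\theta|. \]
Both densities are comparable to $t^{-r/(r+1)}$ near $0$ and, for $i\ge2$, to $t^{-1-1/r}$ near infinity. Near $b$ we have $\nu_1'\asymp(b-t)^{1/2}$ and $\omega_1'\asymp(b-t)^{-1/2}$.

For a Nikishin array and $1\le k\le r$, we introduce the measure
\[ d\pi_k(t_1,\ldots,t_k)=d\sigma_1(t_1)\prod_{i=2}^kK(t_{i-1},t_i)\,d\sigma_i(t_i). \]
If the array belongs to a Nikishin system, then $\pi_k$ has mass at most $\int w_{1,k}\,d\sigma_1\le1$ by \eqref{array}. The next proposition is the source of positivity in the sum rule.

\begin{proposition}\label{prop:free}
The sequence $a_n\equiv1$ has the generators $\sigma_i^0$. The corresponding $\pi_k^0$ are probability measures, and $\nu_i$ is the sum of the $i$th marginals of $\pi_i^0,\ldots,\pi_r^0$.
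\end{proposition}

\begin{proof}
Let $h_k$ be the complete homogeneous symmetric polynomial of degree $k$. We show that the array given by Theorem \ref{thm:favard} is
\[ w^0_{i,j}(t)=h_{j-i}(g_0,\ldots,g_i),\qquad x=(-1)^it. \]
This holds for $i=0$. Suppose it holds for row $i-1$. That row is continuous up to the cut. At the point $-t+i0$ with $t\in\Delta_i$ we have $g_{i-1}=g(t)$ and $g_i=\overline{g(t)}$, so
\[ \Im h_{k+1}(g_0,\ldots,g_{i-1})=h_k(g_0,\ldots,g_i)\,\Im g(t). \]
By \eqref{array} and (B2), this identifies both $\sigma_i^0$ and row $i$. The entries with $j>i$ vanish at $0$ and are $o(t)$ at infinity. So the array is of the form \eqref{pure}, and each $\pi_k^0$ has mass $1$.

The $i$th marginal of $\pi_k^0$ is $\ell_i\,w^0_{i,k}\,d\sigma_i^0$, where $\ell_1=1$ and $\ell_{i+1}(t)=\int K(s,t)\,\ell_i(s)\,d\sigma_i^0(s)$. We have
\[ \ell_{i+1}(t)=\prod_{l<i}(1-g_l),\qquad x=(-1)^{i-1}t. \]
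This follows by induction from Cauchy's formula. Indeed, the product is analytic off the negative $t$-axis, is bounded, tends to $0$ at infinity, and has imaginary part $-\ell_i(s)\Im g(s)$ at $t=-s+i0$.

Next, $\sum_{k=i}^rw^0_{i,k}$ is the divided difference of $1+g+\cdots+g^r$ at $g_0,\ldots,g_i$. At the roots of \eqref{curve} this polynomial equals $1/(1-g)-x$. For $i\ge1$ the divided difference is therefore $\prod_{l\le i}(1-g_l)^{-1}$. Multiplying by $\ell_i$ leaves $(1-g_{i-1})^{-1}(1-g_i)^{-1}$, which is $|1-g|^{-2}$ on $\Delta_i$.
\end{proof}

For $E>b$ we define, with the roots taken at $x=-s$ and $x=-E$ respectively,
\[ F(E)=\int_b^E\frac{g_1-g_0}{(g_0-1)(g_1-1)}\,\frac{ds}{s},\qquad G(E)=r(r+1)\log\frac{g_1}{g_0}, \]
and we put $F=G=0$ on $[0,b]$. Both functions increase on $(b,\infty)$. Near $b$ we have $F(E)\asymp(E-b)^{3/2}$ and $G(E)\asymp(E-b)^{1/2}$.

The next lemma says that the $\nu_i$ and the $\omega_i$ solve vector equilibrium problems of the type considered in \cite{Kuijlaars}.

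\begin{lemma}\label{lem:eq}
Let $\lambda$ stand for $\nu$ or $\omega$. Put $\lambda_0=\lambda_{r+1}=0$ and $\Phi_i(t)=\int K(t,s)\,d\lambda_i(s)$. Then $\lambda_i$ has mass $r+1-i$ for $1\le i\le r$. The functions
\[ V_i(s)=\frac{2\Re\Phi_i(-s+i0)-\Phi_{i-1}(s)-\Phi_{i+1}(s)}{s},\qquad s>0, \]
vanish for $2\le i\le r$. Moreover $V_1=1-F'$ if $\lambda=\nu$, and $V_1=G'$ if $\lambda=\omega$.
\end{lemma}

\begin{proof}
For $\lambda=\nu$ put $y_l=g_l/(1-g_l)$ and $\epsilon=1$. For $\lambda=\omega$ put $y_l=g_l/(\kappa-g_l)$ and $\epsilon=0$. In both cases $y_0-\epsilon x\to r$ at infinity, and $y_l\to-1$ for $l\ge1$. We claim that
\[ \Phi_i(t)=y_0+\cdots+y_{i-1}-\epsilon x,\qquad x=(-1)^{i-1}t,\qquad 1\le i\le r+1. \]
The right side is analytic off the negative $t$-axis, is $O(|t|^{1/(r+1)})$ at $0$, and tends to $r+1-i$ at infinity. It is at most of order $|x+b|^{-1/2}$ near $x=-b$. By \eqref{meas}, its imaginary part at $-s+i0$ is $\pi s\lambda_i'(s)$. Cauchy's formula gives the claim and the masses.

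It follows that $sV_i(s)=2\Re y_{i-1}-y_{i-1}-y_i$ at $x=(-1)^is$, with an extra term $\epsilon s$ when $i=1$. On $\Delta_i$ we have $y_i=\overline{y_{i-1}}$. For $i=1$ and $s>b$ the difference $y_0-y_1$ is $-sF'(s)$ in the first case, and $sG'(s)$ in the second case by \eqref{logder}.
\end{proof}

\subsection{Step-by-step sum rules}

We follow the strategy of \cite{KS,SZ}: remove one coefficient at a time, and use the semicontinuity of entropy. For $\lambda=\nu$ or $\omega$ and a Nikishin array $W$, put
\[ H_\lambda(W)=\sum_{i=1}^r\int\log\frac{(\sigma_i^0)'}{\sigma_i'}\,d\lambda_i. \]
Up to a finite constant, the $i$th term is the relative entropy of $\lambda_i$ with respect to the finite measure $\sigma_i/(1+t)$ on $[0,\infty]$. Masses at $0$ and $\infty$ do not affect it. Relative entropy takes values in $(-\infty,\infty]$ and is weakly lower semicontinuous on a compact space \cite[\S5]{KS}. By (B1), $H_\lambda$ is therefore lower semicontinuous in $W$.

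If $H_\lambda(W)$ is finite, then no generator is singular. So by (N2) the value of $H_\lambda(W)$ depends only on $\rho_{w_1},\ldots,\rho_{w_r}$. In particular it is the same for all arrays belonging to a sequence $a$, and we write $H_\lambda(a)$.

Let $N(s;a)\le\infty$ be the number of points of $\supp\mu_1$ in $(s,\infty)$, and put
\[ \cE_F(a)=\sum_{E\in\supp\mu_1}F(E)=\int_b^\infty N(s;a)F'(s)\,ds. \]
Define $\cE_G$ in the same way.

Suppose that uniformly bounded sequences converge termwise to a positive sequence. Then their moments converge, and hence so do their spectral measures. Lemma \ref{lem:ind}(c) shows that $H_\nu$ and $H_\omega$ are lower semicontinuous under such convergence. The same holds for $N(s;\cdot)$, and so for $\cE_F$ by Fatou's lemma.

\begin{proposition}\label{prop:step}
Let $\xi=\xi_{w_1}$. Then $N(s;a)=N(s;a^{(1)})+\xi(s)$ for almost every $s>0$, and
\begin{align}
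 H_\nu(a)+\cE_F(a)&=H_\nu(a^{(1)})+\cE_F(a^{(1)})+a_0-1-\log a_0,\label{step1}\\
 H_\omega(a)+\cE_G(a^{(1)})&=H_\omega(a^{(1)})+\cE_G(a)-\log a_0.\label{step2}
\end{align}
Both sides may be infinite.
\end{proposition}

\begin{proof}
On $(0,\infty)$ the measures $\mu_1^{(1)}$ and $\mu_r^{(1)}$ have the same support, by \eqref{array}. By \eqref{strip}, this is the support of $\rho_{x/w_1}$. Hence $N(s;a)$ and $N(s;a^{(1)})$ are finite together, and they then count the poles and the zeros of $w_1(-t)=t\int d\mu_1(y)/(t-y)$ in $t>s$. These alternate, the largest one is a pole, and $w_1(-t)>0$ for large $t$. So the two counts differ by $1$ if $w_1(-s)<0$, and they agree if $w_1(-s)>0$. This proves the first statement.

Next let $m\in\cB$ be nonzero. We claim that, for $1\le i\le r$,
\begin{equation}\label{dual}
 \int\log|m(\pm t+i0)|\,d\lambda_i(t)=|\lambda_i|\log m(1)+\int_0^\infty\Bigl(\frac{|\lambda_i|}{1+s}-\frac{\Re\Phi_i(\pm s+i0)}{s}\Bigr)\xi_m(s)\,ds,
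\end{equation}
where $|\lambda_i|$ is the mass and both integrals converge absolutely. For the upper sign this is (B3) and Fubini's theorem. For the lower sign, (B3) gives
\[ \log|m(-t+i0)|=\log m(1)-(1+t)\,\mathrm{p.v.}\!\int_0^\infty\frac{\xi_m(s)}{1+s}\,\frac{ds}{s-t}. \]
The function $\xi_m(s)/(1+s)$ is in $L^p$ for all $p>1$. The function $(1+t)\lambda_i'(t)$ is a sum of two functions, each in some $L^q$ with $1<q<\infty$. By M.~Riesz's theorem the Hilbert transform is bounded on these spaces and antisymmetric under their duality \cite[Ch.~V]{Titchmarsh}. We may therefore change the order of integration, which gives \eqref{dual}.

Let $W$ be an array for $a$. Integrate the logarithm of the factor in \eqref{dens} against $\lambda_i$, sum over $i$, and collect the terms with the same $m_i$. This gives
\[ H_\lambda(W)=H_\lambda(SW)+\int\log t\,d\lambda_r+\sum_{i=1}^rB_i, \]
where
\[ B_i=\int\log m_i\,d(\lambda_{i-1}+\lambda_{i+1})-2\int\log|m_i(-t+i0)|\,d\lambda_i. \]
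For $i\ge2$ we have $|\lambda_{i-1}|+|\lambda_{i+1}|=2|\lambda_i|$ and $V_i=0$, so $B_i=0$ by \eqref{dual}.

For $i=1$ the function $\xi$ has compact support, and $w_1=1-a_0/x+\cdots$ at infinity. Hence
\begin{equation}\label{logw}
 \log w_1(x)=-\int_0^\infty\frac{\xi(s)}{x+s}\,ds,\qquad \int_0^\infty\xi(s)\,ds=a_0.
\end{equation}
The terms of \eqref{dual} that contain the mass therefore cancel, and $B_1=\int V_1\xi\,ds$.

Finally, take an array for $a^{(1)}$ and multiply its entries $w_{i,r}$ with $i<r$ by $a_0$. This multiplies its last generator by $a_0$. By \eqref{strip}, the top row then has the same measures $\rho$ as the top row of $SW$. Since $|\lambda_r|=1$, we get $H_\lambda(SW)=H_\lambda(a^{(1)})-\log a_0$. Altogether,
\[ H_\lambda(a)=H_\lambda(a^{(1)})-\log a_0+\int V_1\xi\,ds+\int\log t\,d\lambda_r. \]
The case $a_n\equiv1$ shows that the last integral is $-1$ for $\lambda=\nu$ and $0$ for $\lambda=\omega$. Now insert $V_1$ from Lemma \ref{lem:eq}, and use \eqref{logw} and the first statement.
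\end{proof}

\subsection{Square summable perturbations}

\begin{theorem}\label{thm:KS}
For every bounded positive sequence $a$, with generators $\sigma_1,\ldots,\sigma_r$,
\begin{equation}\label{sumrule}
 \sum_{n=0}^\infty(a_n-1-\log a_n)=\sum_{i=1}^r\int\log\frac{(\sigma_i^0)'}{\sigma_i'}\,d\nu_i+\sum_{E\in\supp\mu_1}F(E).
\end{equation}
Consequently $\sum(a_n-1)^2<\infty$ if and only if the following three conditions hold:
\begin{enumerate}
\item[\textup{(a)}] the part of $\supp\mu_1$ in $(b,\infty)$ is a finite or countable set $\{E_j\}$ with $\sum_j(E_j-b)^{3/2}<\infty$;
\item[\textup{(b)}] $\displaystyle\int_0^bt^{-r/(r+1)}(b-t)^{1/2}\log\sigma_1'(t)\,dt>-\infty$;
\item[\textup{(c)}] $\displaystyle\int_0^\infty\frac{\log\sigma_i'(t)}{t^{r/(r+1)}+t^{(r+1)/r}}\,dt>-\infty$ for $2\le i\le r$.
\end{enumerate}
\end{theorem}

\begin{proof}
The kernels $K$ cancel in the quotient of the densities of $\pi_k^0$ and $\pi_k$. Proposition \ref{prop:free} therefore gives
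\[ H_\nu(a)=\sum_{k=1}^r\int\log\frac{(\pi_k^0)'}{\pi_k'}\,d\pi_k^0. \]
Each $\pi_k^0$ has mass $1$ and each $\pi_k$ has mass at most $1$. By Jensen's inequality, $H_\nu\ge0$ for every sequence. Iterating \eqref{step1} now shows that the right side of \eqref{sumrule} is at least every partial sum of the left side.

For the reverse inequality, put $a^{[n]}=(a_0,\ldots,a_{n-1},1,1,\ldots)$. Both $H_\nu$ and $\cE_F$ vanish for the constant sequence $1$, so \eqref{step1} gives
\[ H_\nu(a^{[n]})+\cE_F(a^{[n]})=\sum_{k<n}(a_k-1-\log a_k). \]
Lower semicontinuity as $n\to\infty$ completes the proof of \eqref{sumrule}.

The left side of \eqref{sumrule} is finite exactly when $\sum(a_n-1)^2<\infty$. No term on the right is $-\infty$. The behavior of $F$ and of the $\nu_i$ at the endpoints gives (a), (b) and (c).
\end{proof}

For $r=1$ this is the Killip--Simon theorem \cite{KS} for Jacobi matrices with zero diagonal, in the Marchenko--Pastur form of \cite{GNR}.

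For every $r$, a square summable perturbation gives measures $\mu_j$ whose densities are positive almost everywhere on $[0,b]$. Their singular part is not restricted. Indeed, add any finite singular measure on $(0,b]$ to $\sigma_1^0$, and rescale the generators so that the $\mu_j$ have mass $1$. By Theorems \ref{thm:favard} and \ref{thm:KS}, the resulting coefficients are positive and satisfy $\sum(a_n-1)^2<\infty$.

\subsection{Szeg\H{o}'s theorem}

\begin{theorem}\label{thm:szego}
Suppose that the part of $\supp\mu_1$ in $(b,\infty)$ is a set $\{E_j\}$ with $\sum_j(E_j-b)^{1/2}<\infty$. Then
\[ \lim_{n\to\infty}a_0a_1\cdots a_{n-1}=\exp\Bigl(\sum_jG(E_j)+\sum_{i=1}^r\int\log\frac{\sigma_i'}{(\sigma_i^0)'}\,d\omega_i\Bigr). \]
In particular, the limit is positive if and only if $\log\sigma_i'\in L^1(\omega_i)$ for $1\le i\le r$.
\end{theorem}

\begin{proof}
Comparing path sums shows that $\supp\mu_1\subset[0,b\sup_ka_k]$ for any sequence. By \eqref{step2},
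\begin{equation}\label{upper}
 \sum_{k<n}\log a_k=\cE_G(a^{[n]})-H_\omega(a^{[n]}).
\end{equation}
Lemma \ref{lem:sturm} below shows that the functions $N(s;a^{[n]})G'(s)$ have a common integrable majorant. Moreover $\liminf H_\omega(a^{[n]})\ge H_\omega(a)$. If $H_\omega(a)=\infty$, it follows that the product tends to $0$, as claimed.

Suppose that $H_\omega(a)<\infty$. Since $\nu_i\le C\omega_i$, Theorem \ref{thm:KS} gives $a_n\to1$. Given $\delta>0$, choose $k_0$ such that $ba_k\le b+\delta$ for $k\ge k_0$. By Proposition \ref{prop:step}, on $(b+\delta,\infty)$ the function $N(s;a^{[n]})$ is the sum of the functions $\xi$ belonging to the first $k_0$ sequences $(a^{[n]})^{(k)}$, and the same holds for $a$. These functions converge weakly as $n\to\infty$, by \eqref{logw}. Using the majorant on $(b,b+\delta)$, we conclude that $\cE_G(a^{[n]})\to\cE_G(a)$. Now \eqref{upper} gives
\[ \limsup_{n\to\infty}\sum_{k<n}\log a_k\le\cE_G(a)-H_\omega(a). \]

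On the other hand, \eqref{step2} gives
\[ \sum_{k<n}\log a_k=\cE_G(a)-H_\omega(a)+H_\omega(a^{(n)})-\cE_G(a^{(n)}). \]
The sequences $a^{(n)}$ converge to the constant sequence $1$, so $\liminf H_\omega(a^{(n)})\ge0$. The function $N(s;a^{(n)})$ is at most $N(s;a)$ almost everywhere, and for each $s>b$ it vanishes when $n$ is large. Hence $\cE_G(a^{(n)})\to0$. This gives the matching lower bound.
\end{proof}

The proof used the following comparison result of Sturm type.

\begin{lemma}\label{lem:sturm}
Under the assumption of Theorem \ref{thm:szego}, $N(s;a^{[n]})\le2N(s;a)+1$ for almost every $s>b$.
\end{lemma}

\begin{proof}
For almost every $s>b$, the numbers $y_k=\prod_{l<k}w_1^{(l)}(-s)$ are real, finite and nonzero. By \eqref{strip} they satisfy
\begin{equation}\label{y}
 y_{k+1}=y_k+\frac{a_k}{s}\,y_{k+r+1},\qquad k\ge0.
\end{equation}
Say that $y$ changes sign at $k$ if $y_ky_{k+1}<0$, that is, if $\xi^{(k)}(s)=1$. By Proposition \ref{prop:step} there are at most $N(s;a)$ sign changes. The product $w_1^{(k)}\cdots w_1^{(k+r-1)}=w_r^{(k)}$ is in $\cB$, so $\xi^{(k)}+\cdots+\xi^{(k+r-1)}\le1$. Two sign changes are therefore at least $r$ apart.

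Let $\hat y$ be the corresponding sequence for $a^{[n]}$. It has exactly $N(s;a^{[n]})$ sign changes, all at indices below $n$, and it satisfies \eqref{y} for $k<n$. Let $p<q$ be two consecutive sign changes of $\hat y$. Replacing $\hat y$ by $-\hat y$ if necessary, we may assume that it is positive at $p+1,\ldots,q$ and negative at $p$ and at $q+1,\ldots,q+r$.

Suppose that $y$ has constant sign at $p,\ldots,q+r$; we may take it to be positive. Let $M>0$ be the maximum of $\hat y_k/y_k$ on this range, and let $k$ be the first index where it is attained. Then $p<k\le q$, $\hat y_{k-1}<My_{k-1}$ and $\hat y_{k+r}\le My_{k+r}$. By \eqref{y} we get $\hat y_k<My_k$, a contradiction.

So $y$ changes sign at one of $p,\ldots,q+r-1$. Each index lies in at most two such ranges, and the lemma follows.
\end{proof}

We end with the Angelesco systems mentioned in the introduction. Take a rotation invariant measure with compact infinite support on a star with $r$ rays, and let $\mu_1$ be its normalized image under $t=x^r$. The type II polynomial for $(n,\ldots,n)$ is $Q(x^r)$, where $Q$ is monic of degree $n$ and orthogonal to $t^{k/r}d\mu_1$ for $0\le k<n$. The normalized measures $t^{(j-1)/r}d\mu_1$, $1\le j\le r$, satisfy condition (ii) of Theorem \ref{thm:favard}, since generalized Vandermonde determinants are positive. So $Q(z^{r+1})=P_{(r+1)n}(z)$ for a solution of \eqref{rec} with positive coefficients.

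If $\mu_1$ is not singular, then $d\sigma_i$ is a multiple of $t^{1/r-1}dt$ for $i\ge2$, and the conditions on these generators hold automatically. For the weight $|x|^\beta(1-x^r)^\alpha$ of \cite{LVA}, rescaled to $[0,b]$, the density of $\mu_1$ is a multiple of $t^{(\beta+1)/r-1}(b-t)^\alpha$, and both theorems of this section apply. The probability measure $\omega_1/r$ is the asymptotic zero distribution found in \cite[Thm.~3.9]{LVA}, in the variable $t=bx^r$.

\end{document}
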